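# Congruences for traces of singular moduli by one telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Guerzhoy's prime-power congruences for Hecke traces of singular moduli by adding up a three-term relation along a diagonal. The proof stays in weight 1/2 and treats all primes, all Hecke indices and all splitting types at once. It uses neither Zagier duality nor any formula for the action of $T(p^n)$. It also shows that one case of the theorem, as stated in the 2005 preprint, needs a change of sign. A separate section gives a short proof of Guerzhoy's supplementary theorem for $p\le 11$.

## 1. The theorem

Call an integer a *discriminant* if it is congruent to 0 or 1 modulo 4. Let $M$ be the space of weakly holomorphic modular forms $\sum c(N)q^N$ of weight 1/2 on $\Gamma_0(4)$ whose exponents are discriminants. We recall from Zagier [Z] the two definitions needed to state the theorem.

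**The basis.** For each discriminant $-d\le 0$ there is a unique $f_d\in M$ with $f_d=q^{-d}+O(q)$. It has integer coefficients. Uniqueness says that an element of $M$ which is $O(q)$ is zero.

**The Hecke operators.** For each prime $\ell$, including 2, the operator $T(\ell)$ on $M$ is

$$
\Big(\sum c(N)q^N\Big)\Big|T(\ell)=\sum_{N\equiv0,1\ (4)}\Big(\ell\,c(\ell^2N)+\Big(\frac N\ell\Big)c(N)+c(N/\ell^2)\Big)q^N. \tag{1}
$$

Here $(\frac N\ell)$ is the Kronecker symbol, and $c(x)=0$ unless $x$ is a discriminant. These operators commute. This is visible in (1), since $(\frac{\ell^2N}{p})=(\frac Np)$ for distinct primes $\ell,p$, and odd squares are 1 modulo 4. The operator $T(m)$ is the usual integer polynomial in the $T(\ell)$: it is multiplicative in $m$, and $T(\ell^{s+1})=T(\ell)T(\ell^s)-\ell T(\ell^{s-1})$. Which polynomial it is will not matter.

For $D>0$, let $A_m(D,d)\in\mathbb Z$ be the coefficient of $q^D$ in $f_d|T(m)$. Zagier interpreted these integers as twisted traces of singular moduli. If $-y$ is not a discriminant, we put $f_y=0$ and $A_m(\,\cdot\,,y)=0$.

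**Theorem 1.** *Let $p$ be a prime and $m\ge1$. Let $D>0$ and $-d<0$ be discriminants such that neither $D/p^2$ nor $-d/p^2$ is a discriminant. (This holds if $D$ and $-d$ are fundamental, and also if $p\nmid Dd$.) Put*

$$
\alpha=\Big(\frac Dp\Big),\qquad \beta=\Big(\frac{-d}p\Big),\qquad x_n=A_m(D,p^{2n}d),\qquad y_n=p^nA_m(p^{2n}D,d).
$$

*Then for all $n\ge0$,*

$$
x_{n+1}-\alpha x_n=y_{n+1}-\beta y_n. \tag{2}
$$

*Consequently:*

**(a)** *If $\alpha=\beta$, then $A_m(D,p^{2n}d)=p^nA_m(p^{2n}D,d)\equiv0\pmod{p^n}$.*

**(b)** *For all $\alpha$ and $\beta$, we have $A_m(D,p^{2n+2}d)\equiv\alpha\,A_m(D,p^{2n}d)\pmod{p^n}$.*

For fundamental discriminants, (a) is Theorem 1a of Guerzhoy [G1]. His Theorem 1b, in the arXiv version, assumes $\alpha=-\beta\neq0$ and states (b) without the factor $\alpha$. For $\alpha=1$, which includes the untwisted case $D=1$, this is exactly our (b). For $\alpha=-1$ the statement without the sign is false in general, as Section 4 shows, and (b) is its correct form.

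## 2. Earlier proofs, and what is new

Ahlgren and Ono [AO] proved the congruence in (a) for $D=1$, $n=1$ and $p\nmid m$. Higher powers of $p$ were reached in the following ways.

- Edixhoven [E] proved the congruence in (a) for $D=1$, using Serre–Tate deformation theory.
- Jenkins [J] treated $m=1$. From Zagier's duality between weights 1/2 and 3/2 he obtained a recurrence. He then proved by induction a formula for the coefficient at $(D,p^{2n}d)$ involving two auxiliary sums. Koo and Shin [KS] carried this argument to higher level.
- Guerzhoy [G1] treated all $m$. He used the duality $A_m=-B_m$ with weight 3/2 for all $m$, the coefficient formulas for $T(p^n)$ in both weights, and the product formula for $T(p^n)T(p^s)$. This gives a triangular system, which he solves in turn for $m=1$, for $m=p^s$ and for general $m$.
- Ahlgren [A] unified such results through explicit formulas for the action of every $T(p^n)$ on the weight 3/2 basis. Beneish and Frechette [BF] gave the corresponding formulas in weight 1/2.

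The contribution of this note is the proof. Its starting point, equation (3) below, is Zagier's comparison of principal parts (see also [KS]), and for $m=1$ equation (4) is a rescaling of Jenkins's recurrence. The new step is to scale the recurrence so that its two sides have the same shape, and then to sum it along a diagonal. Everything cancels except the four terms of (2).

So no closed formula has to be found or verified, and no system has to be solved. Weight 3/2, duality and the formulas for $T(p^n)$ all disappear, and there are no cases according to $m$ or $p$. The only inputs are the two definitions in Section 1.

## 3. Proof of Theorem 1

For every discriminant $-e<0$,

$$
f_e|T(p)=f_{p^2e}+\Big(\frac{-e}p\Big)f_e+p\,f_{e/p^2}, \tag{3}
$$

because by (1) the two sides differ by $O(q)$.

Put $u_{i,j}=p^iA_m(p^{2i}D,p^{2j}d)$. Then $u_{0,n}=x_n$ and $u_{n,0}=y_n$, and the hypothesis on $D$ and $d$ gives $u_{-1,j}=u_{i,-1}=0$. For $i,j\ge0$, take $p^i$ times the coefficient of $q^{p^{2i}D}$ in

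$$
\big(f_{p^{2j}d}|T(m)\big)\big|T(p)=\big(f_{p^{2j}d}|T(p)\big)\big|T(m).
$$

Using (1) on the left and (3) on the right, we get

$$
u_{i+1,j}+\Big(\frac{p^{2i}D}{p}\Big)u_{i,j}+p\,u_{i-1,j}
\;=\;
u_{i,j+1}+\Big(\frac{-p^{2j}d}{p}\Big)u_{i,j}+p\,u_{i,j-1}. \tag{4}
$$

Sum (4) over all $i,j\ge 0$ with $i+j=n$.

- The first terms cancel, except for $u_{n+1,0}$ on the left and $u_{0,n+1}$ on the right.
- The middle terms vanish, except for $\alpha u_{0,n}$ on the left and $\beta u_{n,0}$ on the right.
- The last terms contribute $p(u_{0,n-1}+\dots+u_{n-1,0})$ to each side, so they cancel.

What remains is $y_{n+1}+\alpha x_n=x_{n+1}+\beta y_n$, which is (2).

If $\alpha=\beta$, then (2) gives $x_n-y_n=\alpha^n(x_0-y_0)=0$, which is (a). In every case the right side of (2) is divisible by $p^n$, which is (b). ∎

**Remark.** If the hypothesis on $D/p^2$ and $-d/p^2$ is dropped, the same sum retains the two terms $p\,u_{-1,n}$ and $p\,u_{n,-1}$. So for arbitrary discriminants $D>0$ and $-d<0$,

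$$
x_{n+1}-\alpha x_n-A_m(D/p^2,p^{2n}d)=y_{n+1}-\beta y_n-p^{n+1}A_m(p^{2n}D,d/p^2).
$$

## 4. The sign in (b) is necessary

Take $p=37$, $D=5$, $d=3$ and $m=1$. Then $\alpha=(\frac{5}{37})=(\frac25)=-1$. Also $\beta=1$, because $16^2\equiv-3\pmod{37}$. The expansion

$$
f_3=q^{-3}-248q+26752q^4-85995q^5+\cdots
$$

from [Z] gives $x_0=y_0=-85995\equiv-7\pmod{37}$. Since $y_1\equiv y_2\equiv0\pmod{37}$, identity (2) gives

$$
x_1\equiv-2x_0\equiv14,\qquad x_2\equiv-x_1\equiv-14\pmod{37}.
$$

Therefore

$$
A_1(5,\,3\cdot37^4)-A_1(5,\,3\cdot37^2)\equiv-28\not\equiv0\pmod{37}.
$$

This contradicts the unsigned statement at $n=1$. For $m=1$, the correct sign is implicit in Jenkins's formula, and it appears in the alternating limits of [G3].

## 5. Supplement: the primes $p\le11$

The proof of Theorem 1 is complete and does not depend on this section. Here we prove the other theorem of [G1], which is the case $m=1$ of the last assertion below.

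**Theorem 2.** *Let $p\le11$ be prime, let $m\ge1$, and let $D>0$ and $-d<0$ be discriminants. Then $A_m(p^{2n}D,d)\to0$ $p$-adically as $n\to\infty$, uniformly in $D$. In particular, if $(\frac Dp)=(\frac{-d}p)\ne0$, then $p^{-n}A_m(D,p^{2n}d)\to0$ $p$-adically.*

The proof in [G1] quotes the $p$-adic Kohnen–Shimura map of [G2] and a theorem of Serre [S] on $p$-adic modular forms. We use only classical forms. Step 1 is the constant-term argument of Choie, Kohnen and Ono [CKO]. Step 2 is the familiar approximation by forms of large weight, in the spirit of [S] and [G2]. Rates of convergence, which we do not pursue, are studied in [B] and [G3].

For even $k\geq 2$, let $L_k$ be the group of weakly holomorphic forms of weight $k+\frac12$ on $\Gamma_0(4)$ whose coefficients are integers and whose exponents are discriminants. We use three standard facts about Kohnen's plus space. See [K], and [DJ] for forms with poles at the cusps.

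1. The group $L_k$ is preserved by the Hecke operator $T_k$, which replaces $c(N)$, for each discriminant $N$, by
$$c(p^2N)+p^{k-1}\Big(\frac Np\Big)c(N)+p^{2k-1}c(N/p^2).$$
2. The elements of $L_k$ which are $O(q)$ are cusp forms. They form a free abelian group $S$ of finite rank.
3. Each eigenvalue of $T_k$ on cusp forms in the plus space is the $p$-th coefficient of a normalized cuspidal Hecke eigenform of weight $2k$ and level one [K, Theorem 1].

The Eisenstein series satisfy $E_4\equiv1\pmod{30}$, $E_6\equiv1\pmod{42}$ and $E_{10}=E_4E_6\equiv1\pmod{11}$. Hence, for every even $w\ge4$ divisible by $p-1$, there is a monomial $P_w$ in $E_4,E_6$ of weight $w$ with $P_w\equiv1\pmod p$.

*Proof of Theorem 2.* Fix $s\ge1$. Put

$$
r=\max(4,p-1)\in\{4,6,10\},\qquad k=rp^s,\qquad E=E_r^{\,p^s}.
$$

Then $E$ has weight $k$ and $E\equiv1\pmod{p^s}$. Let $U$ be the operator which replaces $c(N)$ by $c(p^2N)$ for each discriminant $N$. Since $k>s$, we have $T_k\equiv U\pmod{p^s}$ on series with integer coefficients.

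*Step 1: $T_k$ is nilpotent on $S/pS$.* Let $h=\sum a(n)q^n$ be a normalized cuspidal eigenform of weight $2k$ and level one. Let $\Delta$ be the normalized cusp form of weight 12. The form $\phi=E_{14-r}/\Delta=q^{-1}+O(1)$ has weight $2-r$ and integer coefficients.

For large $b$, the integer $w=2-2k+(r-2)p^b$ is at least 4, even, and divisible by $p-1$. The product $h\,\phi^{p^b}P_w$ is weakly holomorphic of weight 2 and level one, so its constant term is zero by the residue theorem. Modulo $p$ we have $\phi^{p^b}P_w\equiv q^{-p^b}+O(1)$. Together with the Hecke recursion for $h$, this gives

$$
0\equiv a(p^b)\equiv a(p)^b\pmod p
$$

in the ring of algebraic integers.

By fact 3, every eigenvalue of $T_k$ on $S$ therefore lies in every prime above $p$. So the characteristic polynomial of $T_k$ on $S$ is $X^\rho$ modulo $p$, where $\rho$ is the rank of $S$. The Cayley–Hamilton theorem gives $S|T_k^{\rho}\subseteq pS$.

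*Step 2: approximation by a cusp form.* Let $f=f_d|T(m)$. By (1), its constant term is zero. Hence $f|U^t=O(q)$ for some $t$. The form

$$
G=\big(f(\tau)E(4\tau)\big)\big|T_k^{\,t}\in L_k
$$

is congruent to $f|U^t$ modulo $p^s$. So its coefficients at nonpositive exponents are divisible by $p^s$.

For each discriminant $-e\le0$, the form $f_e(\tau)E(4\tau)\in L_k$ has leading term $q^{-e}$. Subtract multiples of these forms from $G$, starting at the most negative exponent, to clear all terms with nonpositive exponent. The multipliers all lie in $p^s\mathbb Z$. We obtain $G'\in S$ with $G'\equiv f|U^t\pmod{p^s}$.

By Step 1, for all $n\ge t+\rho s$,

$$
f|U^n\equiv G'|T_k^{\,n-t}\equiv0\pmod{p^s}.
$$

The coefficient of $q^D$ in $f|U^n$ is $A_m(p^{2n}D,d)$. This proves the first assertion. The second follows from Theorem 1(a), which applies because $p\nmid Dd$. ∎
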